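\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemdef}[theorem]{Lemma/Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Prior}{\on{Prior}}
\newcommand{\Spin}{\on{Spin}}
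\newcommand{\rank}{\on{rank}}

\begin{document}

\title[Principal bundles on the plane]
{On the Dr\'ezet--Le Potier problem \\ for principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological types of stable principal bundles on the
projective plane, for every simple structure group, and show that
their moduli spaces are irreducible.
\end{abstract}

\maketitle

Dr\'ezet and Le Potier \cite{DLP} found the Chern classes of the
stable vector bundles on $\P^2$ and proved that the moduli spaces are
irreducible. This note solves the same two problems for principal
bundles, for every simple group and every topological type. Moduli
spaces of principal bundles on surfaces were constructed in
\cite{Ba,GS,Sc}. Balaji \cite{Ba} produced stable bundles with large
$c_2$ and left irreducibility as an open question; for bundles with
full holonomy see \cite{BP}. For small $c_2$, the closest results that
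we know are irreducibility theorems on $\P^2$ for symplectic bundles
\cite{Ot}, for orthogonal bundles of rank $N$ with $c_2$ even and equal
to $N$ or $N+1$ \cite{AbB}, and for bundles framed along a line
\cite{BFG}. Our irreducibility theorem holds on birationally ruled
surfaces, and extends Walter's theorem for vector bundles \cite{Wa}.
For simply connected structure groups our existence theorem holds on
rational surfaces, where the case of $SL_n$ is due to Artamkin
\cite{Ar}. We also decide when the holonomy can be the whole group.
This is the counterpart for $\P^2$ of the list, due to Atiyah, Hitchin
and Singer \cite{AHS}, of the bundles on $S^4$ that carry irreducible
instantons.

Here is an outline of the argument. On a $(-1)$-curve a general bundle
is rigid, and its canonical reduction is given by a minuscule coweight.
Modifying the bundle along this reduction yields a bundle on the
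blown-down surface, together with a point of a flag variety. This is a
birational equivalence of moduli stacks, and it reduces irreducibility
to the case of a product with $\P^1$. For existence we follow
\cite{AHS} in deforming bundles induced from a subgroup $H$. If a very
general deformation does not have full holonomy, then its adjoint
bundle has a proper subalgebra bundle of degree zero. This specializes
to an $H$-stable subalgebra satisfying a Riemann--Roch inequality, and
for well-chosen $H$ there is no such subalgebra.

We work over $\C$. Let $G$ be a simple group of adjoint type, with Lie
algebra $\g$, highest root $\theta$ and dual Coxeter number $h^\vee$.
Inner products are normalized by $(\theta,\theta)=2$. The group
$\Pi=\pi_1(G)$ is the quotient of the coweight lattice by the coroot
lattice. We identify it with the center of the simply connected cover
$\tilde G$. Principal bundles are locally trivial in the \'etale
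topology, and $\E(W)$ is the bundle with fiber $W$ associated to $\E$.
The \emph{type} of a $G$-bundle $\E$ on a smooth projective surface $S$
is the pair $(\delta,k)$, where $\delta\in H^2(S,\Pi)$ is the
obstruction to lifting $\E$ to $\tilde G$ and
$$ k=c_2(\E(\g))/2h^\vee . $$
On $\P^2$, and on curves, we regard $\delta$ as an element of $\Pi$. On
a rational surface a lift of $\E$ to a cover of $G$ is unique if it
exists, so there the adjoint groups account for all simple groups.

Fix an ample class $A$ on $S$. Stability always means slope stability.
Thus $\E$ is \emph{semistable} (resp.\ \emph{stable}) if
$\deg\E_P(\p)\le0$ (resp.\ $<0$) for every reduction $\E_P$ to a
maximal parabolic subgroup defined outside a finite set. Semistability
of $\E$ is equivalent to that of $\E(\g)$, and is preserved by
homomorphisms of semisimple groups \cite{RR}. A polystable bundle has
an Einstein--Hermitian connection \cite{RS,AnB}. The Zariski closure in
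$G$ of the holonomy of this connection is the \emph{holonomy group} of
$\E$; see \cite{BK}. We say that $\E$ has \emph{full holonomy} if it is
polystable with holonomy group $G$. This is equivalent to stability of
the vector bundle $\E(\g)$, so it is an open condition.

For a coweight $\mu$, let $\O(\mu)$ be the $G$-bundle on a projective
space induced from $\O(1)$ by $\mu$. Every $G$-bundle on $\P^1$ is
$\O(\mu)$ for a unique dominant $\mu$ \cite{Gr}.

\begin{lemdef}\label{rigid}
Each $\delta\in\Pi$ is represented by a unique coweight
$\lambda_\delta$ with $\alpha(\lambda_\delta)\in\{0,1\}$ for all
positive roots $\alpha$. A bundle $\E$ on $\P^1$ has $h^1(\E(\g))=0$ if
and only if it is some $\O(\lambda_\delta)$, and $h^1(\E(\g))=1$ if and
only if it is $\O(\theta^\vee)$. If $S=\P^2$ or $\delta=1$, the type of
any bundle on $S$ satisfies
$$ k\equiv-\tfrac12(\lambda_\delta,\lambda_\delta) \mod \Z . $$
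Pairs $(\delta,k)$ with this property are called \emph{admissible}.
\end{lemdef}

\begin{proof}
The first assertion is the standard bijection between $\Pi$ and the
minuscule coweights together with $0$. For dominant $\mu$ we have
$$ h^1(\O(\mu)(\g))=\sum_{\alpha>0}\max(\alpha(\mu)-1,0), $$
which vanishes exactly for the $\lambda_\delta$, and equals $1$ for
$\theta^\vee$. If it equals $1$, then $\theta(\mu)=2$ and
$\alpha(\mu)\le1$ for all other roots. When $\alpha(\theta^\vee)=1$,
the difference $\theta-\alpha$ is a root, so $\alpha(\mu)=1$. Hence
$\mu-\theta^\vee$ vanishes on all roots not orthogonal to $\theta$.
These span, so $\mu=\theta^\vee$. Finally, two bundles on $S$ with the
same $\delta$ are topologically isomorphic off a point, so their
numbers $k$ differ by an element of $\pi_3(G)=\Z$. Now compare with
$\O(\lambda_\delta)$, or with the trivial bundle.
\end{proof}

\begin{example}\label{pgl}
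The discriminant of a vector bundle $\V$ of rank $n$ is
$\Delta(\V)=c_2(\on{End}\V)/2n^2$. If $\V$ has slope $\mu$ on $\P^2$,
its $PGL_n$-bundle has $\delta=e^{2\pi i\mu}$ and $k=n\Delta(\V)$. We
shall often use the stable bundle $\T=T_{\P^2}(-1)$. It has slope $1/2$
and discriminant $3/8$, so its type is $(-1,3/4)$.
\end{example}

For the orthogonal groups, $v$ denotes the nontrivial element in the
kernel of $\Spin_N\to SO_N$, and $s$ denotes either element of
$\Spin_{2n}$ lying over $-1$. The two choices of $s$ are exchanged by
an automorphism. For $N=8$, triality permutes all three nontrivial
classes.

\begin{theorem}\label{exist}
Suppose that $S=\P^2$, or that $S$ is a rational surface with
$K_S\cdot A<0$ and $\delta=1$. Let $(\delta,k)$ be admissible. There is
a $G$-bundle of type $(\delta,k)$ which is semistable, stable, or of
full holonomy if and only if $k$ is at least the number in the
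corresponding column below. Here $\epsilon=0$ for even $n$ and
$\epsilon=1$ for odd $n$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
G&\delta&k \bmod \Z&\text{semistable}&\text{stable}&\text{full}\\ \hline
PGL_n&1&0&0&n&n\\
PSO_N,\ N\ge7&1&0&0&\max(N-1,7)/2&N/2\\
PSO_N,\ N\ge7&v&1/2&3/2&\max(N-1,7)/2&N/2\\
PSO_{2n},\ n\ge5&s&-n/8&3n/8+\epsilon&5n/8&5n/8\\
PSp_{2n},\ n\ge2&1&0&0&2n&2n\\
PSp_{2n},\ n\ge2&-1&-n/4&3n/4&(5n-2)/4&5n/4\\
G_2&1&0&0&3&4\\
F_4&1&0&0&4&5\\
E_6,\ E_7,\ E_8&1&0&0&5&5\\
E_6&\ne1&1/3&10/3&13/3&13/3\\
E_7&\ne1&1/4&9/4&17/4&17/4
\end{array}
$$
In the remaining case, $G=PGL_n$ and $\delta\neq1$, the types of stable
bundles are those found in \cite{DLP}. All of them are realized with
full holonomy, except for $n=4$ and $(\delta,k)=(-1,5/2)$, which is
not.
\end{theorem}

\begin{example}
Stable $E_8$-bundles on $\P^2$ first appear at $k=5$, where they have
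$52$ moduli. By comparison, those induced from stable $SL_2$-bundles by
the principal homomorphism, as in \cite{Ba}, have $k\ge2480$. The
difference between the last two columns can be seen in $G_2$. A general
stable vector bundle $\V$ of rank $3$ with $c_1=0$ and $c_2=k\ge3$
gives a stable $G_2$-bundle with adjoint bundle
$\on{End}_0\V\oplus\V\oplus\V^*$. Since $h^1(\V)=k-3$, it can be
deformed away from $SL_3$ only for $k\ge4$.
\end{example}

The proof of Theorem \ref{exist} comes last, since it uses the
following irreducibility theorem. Call $S$ \emph{ruled} if it is given
with a morphism onto a smooth curve $B$ with general fiber $\P^1$. As
in \cite{Wa}, call $\E$ \emph{prioritary} if $H^2(\E(\g)(-F))=0$ for
every fiber $F$. On $\P^2$ we make the same definition with $F$ a line.
The prioritary bundles of type $(\delta,k)$ form an open substack
$\Prior_S(\delta,k)$ of the stack $\Bun_G(S)$ of all $G$-bundles.

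\begin{theorem}\label{irred}
Let $S$ be ruled or equal to $\P^2$. For every $G$ and every
$(\delta,k)$, the stack $\Prior_S(\delta,k)$ is empty, or is smooth and
irreducible of dimension $2h^\vee k-\chi(\O_S)\dim G$. If
$(K_S+F)\cdot A<0$, the same is true of the stack of semistable bundles
of type $(\delta,k)$.
\end{theorem}

The inequality holds for every polarization of $\P^2$ or of a
Hirzebruch surface. By Serre duality it makes semistable bundles
prioritary, so the second assertion follows from the first. Let $\E$ be
prioritary, and let $D\cong\P^1$ be contained in a fiber $F$. The
inclusions $\O(-F)\subset\O(-D)\subset\O$ have cokernels supported on
curves, so
$$ H^2(\E(\g))=H^2(\E(\g)(-D))=0 . $$
It follows that $\Prior_S(\delta,k)$ is smooth of the stated dimension,
and that the restriction morphism
\begin{equation}\label{restrict}
\Prior_S(\delta,k)\to\Bun_G(D)
\end{equation}
is smooth. Only irreducibility remains. Recall that each $\O(\mu)$
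defines a smooth, locally closed stratum of $\Bun_G(\P^1)$ with normal
space $H^1(\O(\mu)(\g))$; see \cite{Ra}.

For $\lambda=\lambda_\delta$ write $\g=\g_{-1}\oplus\g_0\oplus\g_1$ for
the grading by $\lambda$. Let $P^\pm$ be the parabolic subgroups with
Lie algebras $\g_0\oplus\g_{\pm1}$, and let $L=P^+\cap P^-$. The
canonical (Harder--Narasimhan) reduction of $\O(\lambda)$ on $\P^1$ is
the evident reduction to $P^+$. It is preserved by the automorphism
group
\begin{equation}\label{aut}
\Gamma=L\ltimes\big(\g_1\otimes H^0(\O(1))\big),
\end{equation}
so it exists in any family of bundles isomorphic to $\O(\lambda)$.
Woodward \cite{Wo} uses canonical reductions of this shape to obtain
birational maps between spaces of rational curves in flag varieties.
For vector bundles, the next lemma is Walter's reduction step
\cite{Wa}.

\begin{lemma}\label{blow}
Let $\pi:S\to S'$ be the blow-up of a ruled surface at a point $y$.
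Theorem \ref{irred} holds for $S$ if and only if it holds for $S'$.
\end{lemma}

\begin{proof}
Let $D$ be the exceptional curve. Since $H^1(\O_D(j))=0$ for $j\ge0$,
pull-back identifies $\Bun_G(S')$ with the open substack of bundles on
$S$ which are trivial on $D$. It preserves the prioritary condition.
This gives the direction from $S$ to $S'$.

For the converse, fix a type $(\delta,k)$ on $S$ and let $\lambda$ be
the coweight attached to $\delta|_D$. By \eqref{restrict} and Lemma
\ref{rigid}, the bundles $\E$ with $\E|_D\cong\O(\lambda)$ form a dense
open substack of $\Prior_S(\delta,k)$. Choose local trivializations of
such an $\E$ compatible with the canonical reduction on $D$, and local
equations $t_i$ of $D$. The transition functions $g_{ij}$ take values
in $P^+$ along $D$. As $\lambda$ has only the weights $0,\pm1$ on $\g$,
the functions
$$ g'_{ij}=\lambda(t_i)\,g_{ij}\,\lambda(t_j)^{-1} $$
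are regular and take values in $P^-$ along $D$. They define a bundle
$\E'$ with a reduction to $P^-$ on $D$, independent of the choices. The
Levi bundle on $D$ has been twisted by $\O(D)|_D=\O(-1)$ through
$\lambda$, so it is now trivial. Since $H^1(\O_D)=0$, the $P^-$-bundle
is trivial too. Thus $\E'=\pi^*\E''$, and the reduction is a point
$x\in\E''_y(G/P^-)$.

The same construction with $-\lambda$ can be applied to any pair
$(\E'',x)$. On $D$ it gives a $P^+$-bundle with Levi bundle
$\O(\lambda)$. Since $H^1(\O_D(1))=0$, this is $\O(\lambda)$ with its
canonical reduction. The two constructions work in families and are
inverse to each other.

Locally $\E'(\g)=t^{-1}\g_1\oplus\g_0\oplus t\g_{-1}$, which is
contained in $\E(\g)(D)$. As $K_S=\pi^*K_{S'}+D$, we get
$$ H^0(\E''(\g)(K_{S'}+F))\subset H^0(\E(\g)(K_S+F))=0, $$
so $\E''$ is prioritary. Its class $\delta''$ is determined by the
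restriction of $\delta$ to $S\setminus D$. Its number $k''$ is
determined by $\chi(\E'(\g))=\chi(\E(\g))+\dim\g_1$. So a dense open
substack of $\Prior_S(\delta,k)$ is isomorphic to an open substack of a
$G/P^-$-bundle over $\Prior_{S'}(\delta'',k'')$.
\end{proof}

We can now finish the proof of Theorem \ref{irred}. On the blow-up of
$\P^2$ at a point, $K+F$ is the pull-back of $\O(-2)$. Hence the
prioritary bundles on $\P^2$ pull back to an open substack of the
prioritary bundles on this ruled surface. Every ruled surface is
related to $B\times\P^1$ by blow-ups and blow-downs over $B$. By Lemma
\ref{blow} we may therefore take $S=B\times\P^1$. Write
$\delta=(\delta_B,\delta_F)\in\Pi\times\Pi$. By \eqref{restrict}, the
morphism
$$ \Prior_S(\delta,k)\times B\to\Bun_G(\P^1) $$
is smooth. By generic smoothness, for general $\E$ in any component the
map $B\to\Bun_G(\P^1)$ misses the strata of codimension at least two
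and is transverse to those of codimension one. By Lemma \ref{rigid},
the only stratum of codimension one is that of $\O(\theta^\vee)$.

Suppose first that $\delta_F\ne1$, and put
$\lambda=\lambda_{\delta_F}$. A general $\E$ is then isomorphic to
$\O(\lambda)$ on every fiber. Such bundles form the smooth stack
$\Bun_\Gamma(B)$, with $\Gamma$ as in \eqref{aut}. Its connected
components are those of $\Bun_L(B)$, and are indexed by coweights $\nu$
modulo the coroots of $L$ \cite{Ho}. The component of $\nu$ contains
the bundle induced by $(\nu,\lambda)$ from line bundles of degree one
on the two factors. This bundle has $\delta_B=[\nu]$ and
$k=-(\lambda,\nu)$. Exactly one simple coroot is not a coroot of $L$,
and it is the only one that is not orthogonal to $\lambda$. So
$(\delta_B,k)$ determines $\nu$ modulo the coroots of $L$, and
$\Prior_S(\delta,k)$ is irreducible.

Suppose next that $\delta_F=1$. On $\on{Spec}\C[[t]]\times\P^1$, take
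the extension of $\O(1)$ by $\O(-1)$ whose class is $t$ times a
generator. This is an $SL_2$-bundle which is trivial over $\C((t))$,
and we fix a trivialization there. Let $\M$ be the $G$-bundle induced
from it by the root $\theta$. It is a miniversal deformation of
$\O(\theta^\vee)$. Multiplying the extension class by a unit of
$\C[[t]]$ does not change its isomorphism class. Hence a general $\E$
is trivial on all but finitely many fibers, say those over
$b_1,\dots,b_m$, and is isomorphic to $\M$ over the formal disc at each
$b_j$.

Replace these copies of $\M$ by trivial bundles, using the fixed
trivialization and gluing as in \cite{BL}. The result is trivial on
every fiber, so it is the pull-back of a bundle $\E_B$ on $B$. We
recover $\E$ from $\E_B$, the points $b_j$, formal coordinates at the
$b_j$, and formal trivializations of $\E_B$ there. If $m$ and the class
of $\E_B$ are fixed, these data vary in an irreducible family: a tower
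of torsors under connected groups over an open subset of $B^m$ times a
component of $\Bun_G(B)$. The class of $\E_B$ is $\delta_B$, because
the modifications take place in $SL_2$. Moreover, let $\ell>0$ be the
length of the $\C[[t]]$-module $H^1(\M(\g)(-1))$. Riemann--Roch and the
Leray spectral sequence give
$$ -2h^\vee k=\chi\big(\E(\g)\otimes\O_{\P^1}(-1)\big)=-m\ell . $$
So $k$ determines $m$, and one irreducible family contains the general
member of every component. This proves Theorem \ref{irred}.

\medskip

From now on $S$ is as in Theorem \ref{exist}. In particular $S$ is
simply connected, $\chi(\O_S)=1$, and semistable vector bundles of
degree zero have no $H^2$. We recall the standard properties of the
holonomy group $H$ of a polystable bundle $\E$; see \cite{BK}. It is
connected and reductive, and $\E$ reduces to $H$. For an $H$-module $W$
the bundle $\E(W)$ is polystable of degree zero, with
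$H^0(\E(W))=W^H$, and it is stable if $W$ is irreducible. The bundle
$\E$ is stable if and only if $H$ lies in no proper parabolic subgroup,
that is, if and only if $\g^H=0$. In that case $H$ is semisimple.

Consider a bundle with semisimple structure group $H$. Let $\h_i$ be
the simple ideals of $\h$, and $k_i$ the numbers of the corresponding
adjoint bundles. An irreducible $\h$-module $W$ with highest weight
$(\lambda_i)$ gives a projective bundle. Since $S$ is rational, this
comes from a vector bundle $\E(W)$, unique up to twist. Comparison of
the trace form of $W$ with the Killing forms shows that its
discriminant is
\begin{equation}\label{casimir}
\Delta(W)=\sum_i k_i\,\frac{(\lambda_i,\lambda_i+2\rho_i)}{\dim\h_i},
\end{equation}
where $\rho_i$ is half the sum of the positive roots. Discriminants add
in tensor products. If the bundle lifts to a cover of $H$ that acts on
$W$, we take $c_1(\E(W))=0$, and then
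\begin{equation}\label{chi}
\chi(W):=\chi(\E(W))=\dim W\,(1-\Delta(W)).
\end{equation}
If moreover $H$ is the holonomy group and $W$ is nontrivial, then
$\chi(W)=-h^1(\E(W))\le0$. For simple $\h$ we have
$\dim W\cdot\Delta(W)=\iota k$, where $\iota$ is the Dynkin index:
$$
\begin{array}{c|cccccccc}
 &SL_n,Sp_n&SO_N&\Spin_N&SL_6&G_2&F_4&E_6&E_7\\ \hline
W&\C^n&\C^N&\text{(half-)spin}&\Lambda^3\C^6&\C^7&\C^{26}&\C^{27}&\C^{56}\\
\iota&1&2&\tfrac14\dim W&6&2&6&6&12
\end{array}
$$
On $\P^2$, a vector bundle of slope $\mu$ has
$\chi(\V)=\rank\V\cdot(\frac12(\mu+1)(\mu+2)-\Delta(\V))$. In
particular, for semistable $\V$ of slope $1/2$,
\begin{equation}\label{homT}
\dim\Hom(\T,\V)\ \ge\ \chi(\T^*\otimes\V)
 =2\rank\V\cdot\big(\tfrac58-\Delta(\V)\big).
\end{equation}
For $PSO_{2n}$ with $\delta=s$, and for $PSp_{2n}$ with $\delta=-1$, we
write $\V$ for $\E(\C^{2n})$ twisted to have slope $1/2$. It carries a
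nondegenerate symmetric, resp.\ alternating, form with values in
$\O(1)$. If $\E$ is stable, $\V$ has no isotropic subsheaf of slope
$1/2$. Since $\T$ is simple, every $\O(1)$-valued bilinear form on $\T$
is a multiple of its alternating form.

\begin{lemma}\label{necessary}
The bounds in the table of Theorem \ref{exist} are necessary, provided
that there is no stable $E_6$-bundle with $k=10/3$.
\end{lemma}

\begin{proof}
Let $\E$ be semistable. Bogomolov's inequality gives $k\ge0$. A
semistable vector bundle on $\P^2$ of slope $-1/2$, $-1/3$ or $-1/4$
has $\chi\le0$, so its discriminant is at least $3/8$, $5/9$ or $21/32$
respectively. Apply this, after twisting and dualizing, to a spin
module for $\delta=v$, to $\C^{2n}$ for $\delta=s$ and $\delta=-1$, and
to $\C^{27}$ and $\C^{56}$. In this order we get
$k\ge3/2,\ 3n/8,\ 3n/4,\ 5/2,\ 7/4$. For admissible types these are the
stated bounds, apart from the term $\epsilon$.

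For $\delta=s$ and odd $n\ge3$ we show $k\ge3n/8+3/2$ by induction. If
$n=3$, a half-spin module has slope $-1/4$, so $k\ge21/8$. Let $n\ge5$
and suppose that the bound fails. Then $k\le3n/8+1/2<5n/8$, so
\eqref{homT} gives a nonzero map $\T\to\V$. It is injective, with
saturated isotropic image. The bundle $\V_0=(\T^\perp/\T)^{**}$ is
semistable of slope $1/2$ and has a nondegenerate $\O(1)$-valued
symmetric form. It defines a $PSO_{2n-4}$-bundle of some type
$(s,k_0)$. Since $(\V/\T^\perp)^{**}\cong\T$, and double duals do not
increase $c_2$, we have $k\ge k_0+3/4$. This contradicts the bound for
$n-2$.

Now let $\E$ be stable with holonomy group $H$, and let $W$ be a
$\tilde G$-module on which $\delta$ acts trivially. By Kempf's theorem
\cite{Ke}, the stabilizer of a nonzero vector in the null cone of $W$
lies in a proper parabolic subgroup. So $W^{\h}$ meets the null cone
only at $0$. If $\C[W]^{\tilde G}$ has $d$ homogeneous generators, it
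follows that
$$ \dim W-\iota k=\chi(W)\le\dim W^{\h}\le d . $$
We have $d=0$ for the standard modules of $SL_n$ and $Sp_{2n}$, and
$d=2$ for $F_4$ acting on $\C^{26}$. We have $d=1$ for $SO_N$,
$\Spin_7$, $G_2$, $E_6$, $E_7$ acting on $\C^N$, $\C^8$, $\C^7$,
$\C^{27}$, $\C^{56}$. For full holonomy, $d$ may be replaced by $0$.
These inequalities give the last two columns for $\delta\in\{1,v\}$ and
$G\neq E_8$. The inequality $\chi(\g)\le0$ gives $k\ge5$ for $E_8$. For
$\delta\ne1$ it gives $k\ge17/4$ for $E_7$ and $k\ge10/3$ for $E_6$.

For $\delta=s$ every map $\T\to\V$ has isotropic image, so stability
forces $\Hom(\T,\V)=0$. By \eqref{homT}, $k\ge5n/8$. For $PSp_{2n}$
with $\delta=-1$, pulling back the form of $\V$ defines a quadratic
form on $\Hom(\T,\V)$. By stability it has no nontrivial zero, so this
space has dimension at most one. For full holonomy $\V$ is stable, and
the space is zero. By \eqref{homT}, $5n/2-2k$ is at most $1$, resp.\
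$0$.
\end{proof}

We turn to the construction of bundles. Given a semistable bundle
$\E_0$, choose an irreducible variety $U$ with a point $0$, smooth over
$\Bun_G(S)$, which parametrizes semistable bundles $\E_u$ and has
$\E_0$ at $0$. A \emph{very general deformation} of $\E_0$ is a bundle
$\E_u$ with $u$ outside a suitable countable union of proper closed
subsets of $U$.

\begin{lemma}\label{generic}
Let $\E$ be a very general deformation of $\E_0$. Let $\E_Q$ be a
reduction of $\E$ to a subgroup $Q$ which is parabolic, or connected
and semisimple, with $\deg\E_Q(\q)=0$. Then $H^1(\E_Q(\g/\q))=0$. In
particular, if $\E$ is stable with holonomy group $H$, then every
irreducible summand of $\g/\h$ has $\Delta=1$.
\end{lemma}

\begin{proof}
There are countably many conjugacy classes of such $Q$. For each, the
pairs consisting of $u\in U$ and a reduction of $\E_u$ to $Q$ form a
countable union of smooth varieties. By generic smoothness, these are
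submersive over $U$ at all points above a very general $u$. Hence
$H^1(\E_Q(\q))\to H^1(\E(\g))$ is surjective, and $H^1(\E_Q(\g/\q))$
injects into $H^2(\E_Q(\q))$. The latter vanishes, because $\E_Q(\q)$
is semistable of degree zero. In the last assertion $H^0$ and $H^2$
vanish as well, so \eqref{chi} applies.
\end{proof}

\begin{lemma}\label{limit}
Let $\E_0$ be polystable with semisimple holonomy group $H$, and let
$\E$ be a very general deformation. If $\E$ does not have full
holonomy, there is an $H$-stable subalgebra $\q\neq0,\g$ with
$$ \chi(\E_0(\g/\q))\ge0 . $$
If $\E$ is not stable, $\q$ can be taken parabolic. If $\E$ is stable,
$\q$ can be taken of the same dimension as the holonomy group of $\E$.
\end{lemma}

\begin{proof}
If $\E$ is not stable, a parabolic reduction gives a saturated subsheaf
$\cQ\subset\E(\g)$ of degree zero. Let $r$ be its rank, and let
$Y\subset\on{Gr}(r,\g)$ be the corresponding conjugacy class of
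parabolic subalgebras. If $\E$ is stable, let $\cQ$ be the adjoint
bundle of the holonomy reduction, $r$ its rank, and $Y$ the set of all
subalgebras of dimension $r$. In both cases $Y$ is closed and
$G$-stable, and there are finitely many possibilities for it.

The bundle $\Lambda^r\E_0(\g)$ is a sum of stable bundles of degree
zero. Those of rank one are trivial, since $H$ is semisimple. So it
receives no nonzero map from a nontrivial line bundle of degree zero.
By semicontinuity and countability of $\on{Pic}S$, the same holds for
$\Lambda^r\E(\g)$. Thus $\det\cQ\cong\O$, and $\cQ$ defines a section
of $\Lambda^r\E(\g)$ with values in the cone over $Y$.

Let $R$ be the reduced scheme of pairs $(u,[\sigma])$, where $\sigma$
is a nonzero section of $\Lambda^r\E_u(\g)$ with values in this cone.
Locally on $U$ the spaces of sections are the kernels of a map of
vector bundles, so $R$ is proper over $U$. The sections over $0$ come
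from $(\Lambda^r\g)^H$ and vanish nowhere. The pairs for which $\sigma$
has a zero form a closed subset of $R$, so after shrinking $U$ about
$0$ there are none. Every point of $R$ now defines a subbundle of
$\E_u(\g)$, and the Euler characteristic of the quotient is locally
constant on $R$.

In particular $\cQ$ is a subbundle, and comes from a reduction defined
on all of $S$. By Lemma \ref{generic}, $\chi(\E(\g)/\cQ)\ge0$. As $\E$
is very general, an irreducible component of $R$ through the point
given by $\cQ$ dominates $U$. By properness it has a point over $0$,
and this point is the required $\q$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\E_0$ be polystable with semisimple holonomy group $H\ne1$. Write
$\g=\h\oplus\z\oplus\m$, where $\z=\g^H$ and $\m$ is the orthogonal
complement of $\h\oplus\z$. Let $\E$ be a very general deformation.
\begin{enumerate}
\item[(a)] If $\chi(\E_0(W))<-\dim\z$ for every irreducible
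$H$-submodule $W\subset\m$, then $\E$ has full holonomy.
\item[(b)] Suppose that $\z\cong\lsl_2$, and that $\g/\z$ is the sum of
its $\z$-invariants and a module $W\otimes\C^2$, where $W$ is an
$H$-module and $\C^2$ is the standard $\z$-module. If
$\chi(\E_0(W))\le-2$, then $\E$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the conclusion fails, and take $\q$ from Lemma
\ref{limit}. All Euler characteristics below refer to $\E_0$.

(a) The sum $\q'=\q+\h$ is a subalgebra in which $\q$ is an ideal, so
$\q'\ne\g$. The summands of $\h$ have $\chi\le0$, so
$\chi(\g/\q')\ge\chi(\g/\q)\ge0$. The subalgebra generated by
$\h\oplus\m$ is normalized by $\z$. It is therefore an ideal, and
equals $\g$. Hence $\g/\q'$ contains some irreducible $W\subset\m$, and
$\chi(\g/\q')\le\dim\z+\chi(W)<0$, a contradiction.

(b) Here $\q$ is parabolic and normalized by $H$. So $H$ lies in a Levi
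subgroup, and $\q$ is the sum of the nonnegative weight spaces of a
nontrivial one-parameter subgroup centralizing $H$. Then
$\g/\q\cong\C\oplus W$ has $\chi\le-1$, again a contradiction.
\end{proof}

We take the following two existence results for vector bundles as
known.
\begin{itemize}
\item On a rational surface, for any polarization, there are stable
bundles of rank $n\ge2$ with $c_1=0$ and any $c_2\ge n$ \cite{Ar}.
\item On $\P^2$, integral Chern classes of rank at least $2$ and slope
$1/2$, $1/3$ or $1/4$ are those of a slope-stable bundle whenever
$\Delta\ge5/8$, $5/9$ or $21/32$ respectively
\cite[Th\'eor\`eme C, Corollaire 4.12]{DLP}.
\end{itemize}

The next two lemmas determine the holonomy group by means of
\eqref{casimir}. If $H$ is the holonomy group of a stable bundle, every
$H$-summand of $\g$ has $\Delta\ge1$. In particular all $k_i$ are
positive, so $\Delta(W)$ is strictly increasing in the highest weight
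of $W$ for the dominance order.

\begin{lemma}\label{typeA}
A very general deformation of a stable $PGL_n$-bundle has full
holonomy, unless $n=4$ and $(\delta,k)=(-1,5/2)$. No bundle of the
latter type has full holonomy.
\end{lemma}

\begin{proof}
The deformation is stable. Suppose that its holonomy group is
$H\ne G$. The $\h$-module $\C^n$ is faithful and irreducible. Let
$\lambda$ and $\lambda^*$ be the highest weights of $\C^n$ and its
dual. The summand of $\g$ with highest weight $\lambda+\lambda^*$ has
larger $\Delta$ than all the others, so it has $\Delta>1$. By Lemma
\ref{generic} it is a simple ideal of $\h$. By faithfulness $\h$ is
simple, with highest root $\lambda+\lambda^*$. Outside types $A$ and
$C$ the highest root is a fundamental weight. Since $\h\ne\g$, we
conclude that $\h=\mathfrak{sp}_n$ with $n\ge4$.

Now $\g/\h$ is the primitive part of $\Lambda^2\C^n$, of dimension
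$(n-2)(n+1)/2$ and index $n-2$. By Lemma \ref{generic}, $k=(n+1)/2$. If
$\delta=1$, this contradicts $k\ge n$. Otherwise $S=\P^2$ and
$\delta=-1$. Then \eqref{homT} gives $k\ge5n/8$, so $n=4$ and $k=5/2$.
For this type $\chi(\Lambda^2\C^4)=6-2k>0$, which excludes full
holonomy.
\end{proof}

\begin{lemma}\label{typeD}
Let $G=PSO_{2n}$ with $n\ge5$, and let $\delta=s$. If a very general
deformation is stable, then it has full holonomy.
\end{lemma}

\begin{proof}
Suppose that its holonomy group is $H\ne G$, and put $V=\C^{2n}$. By
stability each irreducible $\h$-submodule of $V$ is nondegenerate, and
by \eqref{homT} it has $\Delta\ge5/8$. The tensor product of two
mutually orthogonal ones would occur in $\g/\h$ and have
$\Delta\ge5/4$, contrary to Lemma \ref{generic}. So $V$ is irreducible,
with highest weight $\lambda$, say.

Since $k\ge5n/8$ and $n\ge5$, we have
$\chi(\g)=n(2n-1)-(4n-4)k<0$. Thus a summand of $\g=\Lambda^2V$ with
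largest $\Delta$ has $\Delta>1$, and by Lemma \ref{generic} it is a
simple ideal $\h_1$ of $\h$. The maximal weights of $\Lambda^2V$ have
the form $2\lambda-\alpha$, with $\alpha$ a simple root of $\h$. So the
highest root $\theta_1$ of $\h_1$ satisfies
$$ 2\lambda=\theta_1+\alpha . $$

Suppose that $\alpha$ belongs to a second ideal. Then $\alpha$ and
$\theta_1$ are each twice a dominant weight, so
$\h=\mathfrak{sp}_n\oplus\lsl_2$ and $V=\C^n\otimes\C^2$. The module
$\g/\h$ is the tensor product of the primitive part of $\Lambda^2\C^n$
with $\lsl_2$. It has $\Delta>\Delta(\lsl_2)\ge1$, contrary to Lemma
\ref{generic}.

Otherwise $\h=\h_1$. As $\theta_1+\alpha$ is dominant, every neighbor
of $\alpha$ in the Dynkin diagram pairs positively with $\theta_1$. If
$\theta_1$ is a fundamental weight, this says that $\alpha$ is an end
node adjacent to the node of $\theta_1$. The resulting modules are the
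vector modules of the orthogonal algebras, the eight-dimensional spin
modules of $\lso_7$ and $\lso_8$, and $\C^7$ for $G_2$. In types $A$
and $C$, the weight $\theta_1+\alpha$ is twice a dominant weight only
for $A_1$, $C_2$ and $A_3$, where $\dim V=3,5,6$. Since $\dim V\ge10$,
we get $\h=\g$, a contradiction.
\end{proof}

It remains to choose the bundles $\E_0$. They are all \emph{induced},
in the following sense. Let $\phi:\prod\tilde H_i\to\tilde G$ be a
homomorphism, with each $\tilde H_i$ simple, simply connected and of
Dynkin index one in $\tilde G$. Let $\E_i$ be bundles of types
$(\delta_i,k_i)$ for the adjoint groups of the $\tilde H_i$, and
suppose that $\delta=\phi((\delta_i))$ is central. The product of the
$\E_i$ lifts to the quotient of $\prod\tilde H_i$ by the subgroup
generated by $(\delta_i)$. So it induces a $G$-bundle of type
$(\delta,\sum k_i)$. This bundle is semistable if the $\E_i$ are, and
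polystable with semisimple holonomy group if they are stable. Suppose
that the $\E_i$ have full holonomy and that no two are isomorphic
through an isomorphism of their groups. Then, by Goursat's lemma, the
holonomy group is the whole image of $\phi$. For factors which have
moduli we always arrange this by a general choice.

\begin{proof}[Proof of Theorem \ref{exist}]
We first construct the semistable bundles. For $\delta=1$ and $k=0$
take the trivial bundle. For $\delta=1$ and $k>0$, let $I$ be the ideal
sheaf of $k$ points. Since $H^2(\O_S)=0$, Serre's construction gives a
locally free extension of $I$ by $\O$. It is semistable, and we induce
from it along the root $\theta$. Next, on $\P^2$ there are stable
$PGL_2$-bundles of every admissible type $(-1,k)$ with $k\ge3/4$.
Inducing from $SL_2^2=\Spin_4\subset\Spin_N$ and from
$SL_2^n\subset Sp_{2n}$ settles $\delta=v$ and $\delta=-1$. For
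$\delta=s$ we use $\Spin_{2n-4}\times SL_2\to\Spin_{2n}$, with the
bundle $\T$ on the second factor. That is, we take
\begin{equation}\label{addT}
\V=\V_0\oplus(\T\otimes\C^2),\qquad k=k_0+3/4 .
\end{equation}
The induction starts at $n=3$, where $G=PGL_4$ and $k\ge21/8$, and at
$n=4$, where triality gives all admissible $k\ge3/2$. For $E_6$ and
$E_7$ with $\delta\ne1$ we use the decompositions
\begin{equation}\label{e67}
\mathfrak e_6=\lsl_6\oplus\lsl_2\oplus(\Lambda^3\C^6\otimes\C^2),\qquad
\mathfrak e_7=\lso_{12}\oplus\lsl_2\oplus(\C^{32}\otimes\C^2).
\end{equation}
In the first case we induce from $SL_6$, with slope $1/3$ and
$k\ge10/3$. In the second we induce from $\Spin_{12}$, with $k\ge9/4$
and with the class $s$ that acts trivially on the half-spin module
$\C^{32}$. In both cases the class acts trivially on $\g$, so it is
central, and it is nontrivial because $k\notin\Z$. The two nontrivial
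classes of $E_6$ are exchanged by an automorphism.

We now treat the last two columns. For $PGL_n$ everything follows from
\cite{Ar,DLP} and Lemma \ref{typeA}.

Let $G=PSO_N$ and $\delta\in\{1,v\}$. For $N=6$, Lemma \ref{typeA}
gives full holonomy for every admissible $k\ge7/2$. For $N\ge7$, induce
from a bundle of full holonomy along $\Spin_{N-1}\subset\Spin_N$. By
induction this is possible for $k\ge\max(N-1,7)/2$. Here $\z=0$, so the
induced bundle is stable. Also $\m=\C^{N-1}$ has $\chi=N-1-2k$, so
Proposition \ref{criterion}(a) gives full holonomy for $k\ge N/2$.

The exceptional groups with $\delta=1$ are handled in the same way. In
each row below we induce from a bundle with full holonomy for $\h$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
G&\h&k&\dim\z&\text{summands $W$ of }\m&\chi(W)\\ \hline
G_2&\lsl_3&\ge3&0&\C^3\text{ and its dual}&3-k\\
F_4&\lso_8&\ge4&0&\text{three of dimension }8&8-2k\\
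E_6&\mathfrak f_4&\ge5&0&\C^{26}&26-6k\\
E_7&\mathfrak e_6&\ge5&1&\C^{27}\text{ and its dual}&27-6k\\
E_8&\mathfrak e_7&\ge5&3&\text{two copies of }\C^{56}&56-12k
\end{array}
$$
In the first two rows the induced bundle is stable. The inequality
$\chi(W)<-\dim\z$ holds for $k\ge4$ in the first row and for $k\ge5$ in
the others. So Proposition \ref{criterion}(a) gives full holonomy in
these ranges.

Let $G=PSp_{2n}$. We induce from products $\prod Sp(V_i)$ with
$\bigoplus V_i=\C^{2n}$. For these $\z=0$ and
$\m=\bigoplus_{i<j}V_i\otimes V_j$. So the induced bundle is stable,
and it deforms to full holonomy if $\Delta(V_i)+\Delta(V_j)>1$ for all
$i<j$. For $\delta=1$ and $k\ge2n$, take $n$ factors $SL_2$ with
$k_i\ge2$. For $\delta=-1$ write $k=3n/4+m$ with $m\in\Z$. The two
bounds in the table become $2m\ge n-1$ and $2m\ge n$. If $n=2$ and
$m\ge1$, take two factors $SL_2$ with $k_1=3/4$ and $k_2=3/4+m$. Then
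$\Delta(V_1)+\Delta(V_2)\ge5/4$, so $PSp_4$ has full holonomy for
$k\ge5/2$. For even $n>2$ take $n/2$ factors $Sp_4$ with $k_i\ge5/2$;
all of them have $\Delta(V_i)\ge5/8$. For odd $n$ take $(n-1)/2$
factors $Sp_4$ with $k_i=5/2$, and one factor $SL_2$ with
$k_0=3/4+m-(n-1)/2$. This is possible if $2m\ge n-1$. If $2m\ge n$, the
last factor also has $\Delta\ge5/8$, as required.

Let $G=PSO_{2n}$ with $n\ge5$, $\delta=s$ and $k\ge5n/8$. There is a
stable $PSO_{2n-4}$-bundle of type $(s,k_0)$ with $k_0=k-3/4$. Indeed,
admissibility gives $k_0\ge21/8$ for $n=5$ and $k_0\ge7/2$ for $n=6$,
and these cases have been treated. For $n\ge7$ we have
$k_0\ge5(n-2)/8$ and use induction. Form \eqref{addT}, and put
$W=\C^{2n-4}\otimes\C^2$, so that
$$ \g=\lso_{2n-4}\oplus\lsl_2\oplus\lsl_2\oplus(W\otimes\C^2). $$
By stability $\Hom(\T,\V_0)=0$, and the first two summands have no
invariants. Hence $\z$ is the second copy of $\lsl_2$. By \eqref{homT},
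$$ \chi(W)=5(n-2)/2-4k_0=(5n/2-4k)-2\le-2 . $$
By Proposition \ref{criterion}(b) a very general deformation is stable,
and by Lemma \ref{typeD} it has full holonomy.

Let $G=E_7$ and $\delta\ne1$. For $k\ge17/4$ we induce, as in
\eqref{e67}, from a $PSO_{12}$-bundle with full holonomy. Then
$\z=\lsl_2$, and $W=\C^{32}$ has $\chi(W)=32-8k$. If $k\ge21/4$,
Proposition \ref{criterion}(a) applies. If $k=17/4$, then $\chi(W)=-2$,
so a very general deformation is stable by part (b). Suppose that its
holonomy is not full, and take $\q$ from Lemma \ref{limit}. We have
$\chi(\g/\q)\ge0$, while $\chi(\lso_{12})=-19$ and $\chi(\z)=3$. Hence
$\q$ contains $\lso_{12}$, and $\g/\q$ has at most one copy of $W$. It
has exactly one, since $\h\oplus\m$ generates $\g$. So it also has two
or three trivial summands, and $\dim\q$ is $99$ or $98$. This must be
the dimension of a semisimple Lie algebra of rank at most $7$. But those
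which are not simple have dimension at most $81$, and the larger simple
ones have dimension $91$, $105$ or $133$. Thus the holonomy is full.

Finally let $G=E_6$ and $\delta\neq1$. For $k\ge10/3$ we induce, as in
\eqref{e67}, from a $PGL_6$-bundle with full holonomy. The result $\E_0$
has $\h=\lsl_6$ and $\z=\lsl_2$, and $W=\Lambda^3\C^6$ has
$\chi(W)=20-6k$. If $k\ge13/3$, Proposition \ref{criterion}(a) gives
full holonomy. If $k=10/3$, then $\chi(W)=0$, so
$H^1(\E_0(\g/\h))=0$. The morphism $\Bun_H(S)\to\Bun_G(S)$ is therefore
smooth at $\E_0$. All bundles near $\E_0$ reduce to $H$, and so have
$h^0(\E(\g))\ge\dim\z=3$. By Theorem \ref{irred} and semicontinuity,
this inequality holds for every semistable bundle of the same type, and
none of them is stable. This supplies the case left out of Lemma
\ref{necessary}, and the theorem follows.
\end{proof}

\end{document}
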